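# A short bijective proof of the multivariate Fuss–Narayana formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenczewski and Sałapata counted the noncrossing pairings adapted to the word $(1\cdots p\,p^*\cdots 1^*)^k$ according to $p+1$ statistics. This count gives the limit moments of products of rectangular Gaussian matrices. Their proof uses a system of generating functions and Lagrange inversion. We give a self-contained bijective proof of about one page. Once each starred run is shrunk to a point, the formula counts the ways to choose $k-1$ points on a coloured circle.

## 1. The theorem

Fix integers $p,k\ge 1$ and let
$$W=1\,2\cdots p\;p^*\cdots 2^*\,1^*.$$
An *adapted pairing* is a noncrossing pairing of the $2pk$ letters of $W^k$ in which every pair consists of a letter $i$ and a letter $i^*$, in either order. The later letter of a pair is its *right leg*. For an adapted pairing $\pi$ and $0\le l\le p$, put
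$$j_l(\pi)=\#\{\text{right legs of }\pi\text{ carrying the letter }l+1\text{ or the letter }l^*\}.$$
There are no letters $0^*$ or $p+1$. We set $\binom ka=0$ unless $0\le a\le k$.

**Theorem** (Lenczewski–Sałapata [LS, Theorem 4.1]). *The number of adapted pairings $\pi$ with $j_l(\pi)=j_l$ for all $l$ is*
$$\frac1k\binom{k}{j_0+1}\binom{k}{j_1}\cdots\binom{k}{j_p}\tag{1}$$
*if $j_0+\dots+j_p=pk$, and is zero otherwise.*

The statement in [LS] also includes $k=0$, where by convention there is just the empty pairing.

### Previous work

The polynomials $P_k=\sum_\pi d_0^{j_0(\pi)}\cdots d_p^{j_p(\pi)}$ were introduced by Lenczewski [L]. He showed that they are the limit moments of $BB^*$, where $B$ is a product of $p$ independent rectangular Gaussian matrices with asymptotic dimensions $d_0,\dots,d_p$.

The simplest earlier proof of the full theorem that I know is the one in [LS]. It introduces $p+1$ multivariate generating functions, for $W$ and $p$ of its cyclic shifts, and then has three stages:

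1. A rotation lemma relates these series by tracking how the statistics change under a shift.
2. A decomposition into $p+1$ smaller pairings gives a further relation. This leads to the equation $g=x\prod_l(g+d_l)$.
3. Lagrange inversion extracts the coefficients. See also [G, §3.4].

The numbers (1) also count multichains of noncrossing partitions by rank [E], and $(p+1)$-ary trees by edge colours [BG]. Further models, including lattice paths, appear in [PSZ]. Pernici [P] relates adapted pairings to $p$-divisible noncrossing partitions. A proof through any of these models needs both the enumeration of the model and a correspondence that tracks all the $j_l$.

The *total* number of adapted pairings is a Fuss–Catalan number [BJ, KS]. Przytycki and Sikora [PS] proved this bijectively, and theirs is the work closest to this note. They construct a recursive bijection from the pairings to systems of disjoint "spiders", replacing one run of letters and its arcs at a time. They then encode spiders in an annulus by their first legs. They do not consider the statistics $j_l$.

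### What is new

We give an explicit bijection between

- pairs consisting of an adapted pairing $\pi$ and one of $k$ possible roots, and
- $(k-1)$-element subsets of a set having $k$ points of each colour $0,\dots,p$.

The subset has $k-1-j_0(\pi)$ points of colour $0$, and $k-j_l(\pi)$ points of colour $l$ for $l\ge1$. Formula (1) can be read off from this.

The key observation is Lemma 1. All the starred runs can be shrunk at once, without recursion. Each resulting block then contributes exactly $1$ to every statistic but one, and the colour of its first point identifies the exception. I have not found this observation in the literature.

The induction in Lemma 2 is the first-leg argument of [PS], adapted to use a root point in place of the hole of the annulus. It is related to the deletion proof of the cycle lemma [DM, DZ]. We give it in full, so the proof relies on no cited result.

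## 2. The proof

Put $m=p+1$ and cut $W$ into $m$ pieces:
$$w_0=1,\quad w_1=2,\quad\dots,\quad w_{p-1}=p,\qquad w_p=p^*\cdots2^*1^*.$$
This cuts $W^k$ into $mk$ pieces. Regard each piece as a *point*, and give each copy of $w_l$ the *colour* $l$. The colours read $0,1,\dots,p$, repeated $k$ times.

An *$m$-partition* is a noncrossing partition of these points into $k$ blocks of size $m$. Here noncrossing means that there are no $a<b<c<d$ with $a,c$ in one block and $b,d$ in another.

**Lemma 1.** *Shrinking each piece to a point gives a bijection $\pi\mapsto\sigma$ from adapted pairings to $m$-partitions, and*
$$j_l(\pi)=k-\#\{\text{blocks of }\sigma\text{ whose first point has colour }l\}.\tag{2}$$

*Proof.* Draw $\pi$ as disjoint arcs above the word, and shrink each copy of $w_p$ to a point. Every arc has exactly one starred end, so the arcs form $k$ disjoint stars with $p$ edges each. Since the stars are connected and disjoint, their vertex sets do not cross. These sets form the $m$-partition $\sigma$.

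Conversely, let $\sigma$ be any $m$-partition. The points between two successive points of a block form a union of blocks, so their number is a multiple of $m$. Hence the colours along a block increase by $1$ modulo $m$. A block whose first point has colour $l$ therefore spells
$$w_l\cdots w_p\,w_0\cdots w_{l-1}
=\big[(l+1)\cdots p\;p^*\cdots(l+1)^*\big]\,\big[\,l^*\cdots1^*\;1\cdots l\,\big].\tag{3}$$
The first bracket is empty if $l=p$, and the second is empty if $l=0$.

Every letter occurs once in (3), so there is exactly one way to pair each $i$ with $i^*$ inside the block. These pairs connect the block, and they are nested within each bracket. Pairs from different blocks do not cross, because $\sigma$ is noncrossing. Thus $\sigma$ comes from exactly one adapted pairing.

The right legs in (3) are $1,\dots,l$ and $(l+1)^*,\dots,p^*$. They contribute $1$ to each of $j_0,\dots,j_{l-1}$ and $j_{l+1},\dots,j_p$, and nothing to $j_l$. Summing over the $k$ blocks gives (2). ∎

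Now place the $mk$ points clockwise on a circle. Being noncrossing does not depend on where the circle is cut. A *rooted partition* is an $m$-partition together with a point $r$ of colour $0$, its *root*. Order the points clockwise starting from $r$. The *code* of the rooted partition is the set of first points of the $k-1$ blocks that do not contain $r$.

**Lemma 2.** *Every set $S$ of $k-1$ points is the code of exactly one rooted partition.*

*Proof.* We use induction on $k$. For $k=1$ there is one rooted partition, and its code is empty.

Let $k\ge2$. Some $s\in S$ is immediately followed by $p$ points outside $S$, since otherwise the circle would have at most $p(k-1)$ points. Fix such an $s$ and put $I=\{s,s+1,\dots,s+p\}$.

We claim that in any rooted partition with code $S$, the set $I$ is a block and does not contain the root $r$. Let $B$ be the block starting at $s$. Since $s\ne r$ and $B$ has $p$ points after $s$, we have $r<s<s+1<\dots<s+p$ in the order from $r$. Suppose $B\ne I$, and let $x$ be the first point of $I\setminus B$. Then $B$ contains $x-1$ and some point after $x$. The block of $x$ is trapped between these two points, so it starts at $x$. This gives $x\in S$, contrary to the choice of $s$. The claim follows.

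Deleting $I$ leaves a circle of $m(k-1)$ points with the same periodic colouring. It turns a rooted partition with code $S$ into one with code $S\setminus\{s\}$. Conversely, putting $I$ back as a block creates no crossing and adds just $s$ to the code. These operations are mutually inverse, so the induction hypothesis completes the proof. ∎

**Proof of the theorem.** Summing (2) over $l$ shows that $\sum_l j_l(\pi)=mk-k=pk$ for every $\pi$. So assume $j_0+\dots+j_p=pk$, and put
$$e_0=k-1-j_0,\qquad e_l=k-j_l\quad(1\le l\le p).$$
These numbers sum to $k-1$. There are $k$ points of each colour. By Lemma 2, the number of rooted partitions whose code has $e_l$ points of colour $l$ for every $l$ is
$$\prod_{l=0}^p\binom{k}{e_l}=\binom{k}{j_0+1}\binom{k}{j_1}\cdots\binom{k}{j_p}.$$

Rotation by $m$ points preserves colours and permutes the $k$ possible roots cyclically. So exactly $1/k$ of these rooted partitions are rooted at the first piece of $W^k$. For that root, the first points of the blocks are the points of the code together with the root itself, which has colour $0$. By Lemma 1, these partitions correspond exactly to the adapted pairings with $j_l(\pi)=j_l$ for all $l$. This proves (1). ∎

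## 3. An example and consequences

Take $p=k=2$, and name the six pieces $1,\ 2,\ 2^*1^*,\ 1,\ 2,\ 2^*1^*$ as $a,b,c,d,e,f$. Their colours are $0,1,2,0,1,2$. In the table, pairings are written using the positions $1,\dots,8$ of the letters.

| Pairing | Partition | Monomial | Code for root $a$ | Code for root $d$ |
|---|---|---|---|---|
| 18, 23, 45, 67 | $aef,\ bcd$ | $d_0d_1d_2^2$ | $b$ | $e$ |
| 18, 27, 36, 45 | $abf,\ cde$ | $d_0d_1^2d_2$ | $c$ | $f$ |
| 14, 23, 58, 67 | $abc,\ def$ | $d_1^2d_2^2$ | $d$ | $a$ |

Each point occurs exactly once as a code, and the monomials agree with [LS, Example 3.1].

Writing $i_0=j_0+1$ and $i_l=j_l$ for $l\ge1$ in (1) gives the moment polynomials:
$$P_k(d_0,\dots,d_p)=\frac1k\sum_{i_0+\dots+i_p=pk+1}\binom{k}{i_0}\cdots\binom{k}{i_p}\,d_0^{\,i_0-1}d_1^{\,i_1}\cdots d_p^{\,i_p}.$$
At $d_0=1$ the right side is, by definition, the multivariate Fuss–Narayana polynomial. This is [LS, Corollary 4.1].

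Counting all codes regardless of colour gives the Fuss–Catalan total $\frac1k\binom{(p+1)k}{k-1}$. This is [LS, Corollary 4.2], obtained here without Vandermonde's identity.

The proof also gives a way to sample a uniformly random adapted pairing:

1. Mark a uniformly random set of $k-1$ points on the circle.
2. Repeatedly remove, as a block, a marked point followed by $p$ unmarked points.
3. Take the last $m$ points as the final block, and its point of colour $0$ as the root.
4. Read the word from the root, and pair $i$ with $i^*$ inside each block.
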